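# The truncated matrix Hamburger moment problem for arbitrary Hermitian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolotnikov parametrized the solutions of the truncated matrix Hamburger moment problem when the block Hankel matrix is singular and positive semidefinite. Derkach, Hassi and de Snoo later solved the singular indefinite problem for scalar data. We solve the common generalization, in which the moments are arbitrary Hermitian matrices and the solution has any prescribed number $\kappa$ of negative squares. We determine exactly which $\kappa$ occur, parametrize all solutions by one linear fractional transformation, and give an exact formula for the index of each solution. We also treat the indefinite form of Potapov's matrix inequality, whose case $\kappa=0$ is Bolotnikov's problem.

## 1. Introduction

### 1.1 The problem

The *index* of a Hermitian form is the supremum of the dimensions of its negative definite subspaces. The index of a Hermitian matrix kernel $k(z,\zeta)$ is that of the form $\sum_{j,l}x_l^*k(z_j,z_l)x_j$ on finitely supported families of vectors. For a square matrix function $f$ meromorphic in $\mathbb C_+$, let $\kappa(f)\le\infty$ be the index of
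$$N_f(z,\zeta)=\frac{f(z)-f(\zeta)^*}{z-\bar\zeta}.$$
The functions with $\kappa(f)=\kappa<\infty$ form the generalized Nevanlinna class $\mathbf N_\kappa$ of Krein and Langer [KL].

**Problem.** Given Hermitian $s_0,\dots,s_\ell\in\mathbb C^{m\times m}$ and an integer $\kappa\ge0$, find all $w\in\mathbf N_\kappa$ with
$$w(z)=-\sum_{j=0}^{\ell}s_jz^{-j-1}+o(z^{-\ell-1}).\tag{1.1}$$

All limits at $\infty$ are nontangential in $\mathbb C_+$. For $\kappa=0$ and even $\ell$ this is the classical moment problem, by the Hamburger–Nevanlinna theorem. For odd $\ell$ we use the asymptotic formulation (1.1), called $IP_\kappa$ in [DHS], with no extra integrability condition.

Put $n=\lfloor\ell/2\rfloor$, $\varepsilon=2n+1-\ell\in\{0,1\}$ and $K=(s_{a+b})_{a,b=0}^n$. Let $\nu_+,\nu_-,\nu_0$ be the numbers of positive, negative and zero eigenvalues of $K$.

### 1.2 Previous results

* **Matrix data, $K\ge0$, $\kappa=0$.** Bolotnikov [B, Theorem 4.6] parametrized the solutions for singular $K$ and even $\ell$, with an inequality in the last moment. Chen and Hu [CH] treated the equality and inequality problems by a Schur algorithm. Fritzsche, Kirstein and Mädler [FKM] covered both parities of $\ell$. The Weyl matrix balls were computed in [FKKM].
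* **Invertible $K$.** The linear fractional description for indefinite $K$ goes back to Dym [Dy] and Derkach [De]; see the account in [DHS].
* **Scalar data, singular $K$, any $\kappa$.** Derkach, Hassi and de Snoo [DHS] gave a complete solution. For even $\ell$, the problem is solvable if and only if either $\kappa\ge\nu_-+\nu_0$, or $\kappa=\nu_-$ and the sequence is recursively generated.

To my knowledge, the case $m>1$, $\det K=0$, $\kappa>0$ has not been solved before. That case is the new content of this paper. The theorems below make no assumption on $K$.

### 1.3 Results

For $r,k\ge0$ with $r+k\le\ell+2$, let $H_{r,k}=(s_{a+b})_{0\le a<r,\,0\le b<k}$. Define integers $0\le n_1\le\dots\le n_m\le\ell+1$ by
$$\#\{j:n_j\ge k\}=\operatorname{rank}H_{\ell+2-k,\,k}-\operatorname{rank}H_{\ell+2-k,\,k-1},\qquad1\le k\le\ell+1.\tag{1.2}$$
These are the partial Kronecker indices of Kalman's partial realization theory (cf. [GKL]). Proposition 2.2 shows in particular that they exist. Writing $x_+=\max(x,0)$, set
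$$d_j=n+1-n_j,\qquad d=\min_jd_j,\qquad\Delta=\sum_j(-d_j)_+,\qquad\kappa_*=\nu_-+\Delta.$$
We shall see that $\sum_j|d_j|=\nu_0$, and hence that $\kappa_*=\frac12\big(\sum_jn_j-\nu_++\nu_-\big)$.

**Theorem 1 (solvability).** *Problem (1.1) has a solution in $\mathbf N_\kappa$ if and only if*
$$\kappa=\kappa_*\qquad\text{or}\qquad\kappa\ge\kappa_*+\max(d,1).$$
*In that case it has a rational solution. The solution is unique if $\kappa=\kappa_*$ and $d\ge1$. In every other solvable case there are infinitely many solutions.*

Write $f^\#(z)=f(\bar z)^*$, and write $[p;q]$ for the block column with entries $p,q$. Put
$$J=\begin{pmatrix}0&-I_m\\I_m&0\end{pmatrix},\qquad E=\operatorname{diag}\big((z+i)^{-d_j}\big)_{j=1}^m,\qquad\Lambda=\begin{pmatrix}E^\#&0\\0&E^{-1}\end{pmatrix}.$$
A rational matrix $W$ is *$J$-unitary* if $W^\#JW=J$. For example, $\Lambda$ is $J$-unitary. Let $\mu(f)$ be the pole multiplicity of $f$ at $i$, that is, the largest order of a pole at $i$ among all minors of $f$. It is $0$ if $f$ is holomorphic at $i$.

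**Theorem 2 (all solutions).** *There is a $J$-unitary $2m\times2m$ matrix polynomial $\Theta=(\theta_{ab})_{a,b=1}^2$, constructed in Section 2, such that*
$$w=(\theta_{11}\tau+\theta_{12})(\theta_{21}\tau+\theta_{22})^{-1},\qquad\tau=E^\#\varphi E,\tag{1.3}$$
*defines a bijection from the meromorphic $m\times m$ functions $\varphi=o(z^\varepsilon)$ on $\mathbb C_+$ onto the meromorphic functions satisfying (1.1). Moreover,*
$$\kappa(w)=\kappa_*+\big(\kappa(\varphi)-\mu(\varphi)\big)+\mu(\tau),\tag{1.4}$$
*and the bracket is nonnegative. If all $d_j\ge0$, then (1.4) reduces to $\kappa(w)=\nu_-+\kappa(\tau)$.*

**Theorem 3 (solutions of least index).** *Let $\ell$ be even. The solutions in $\mathbf N_{\kappa_*}$ are obtained, each exactly once, by putting*
$$\tau=P+E^\#\psi E,\qquad\psi(z)=\int_{\mathbb R}\frac{1+tz}{t-z}\,d\sigma(t)$$
*in the linear fractional formula (1.3). The parameters are:*

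* *any matrix polynomial $P=P^\#$ with $\deg P_{jk}\le-d_j-d_k$, where a negative bound means $P_{jk}=0$;*
* *any finite nonnegative $m\times m$ matrix measure $\sigma$ whose $j$th row and column vanish whenever $d_j>0$.*

*For odd $\ell$ the same holds with the additional condition $\psi_{jk}(z)+z^{d_j+d_k}P_{jk}(z)\to0$ at $\infty$ for all $j,k$.*

Now let $\ell=2n$. For any meromorphic $w$, let $\kappa_P(w)$ be the index of the Potapov kernel
$$\begin{pmatrix}K&b(z)\\b(\zeta)^*&N_w(z,\zeta)\end{pmatrix},\qquad b(z)=\Big(z^kw(z)+\sum_{j<k}s_jz^{k-1-j}\Big)_{k=0}^n,\tag{1.5}$$
where $b$ is a block column. For $\zeta=z$ this is the matrix in [B, Theorem 1.1]. Prescribing the index of such a kernel follows the treatment of scalar boundary interpolation in [BK].

A *pair* is a meromorphic $2m\times m$ function $X=[p;q]$ on $\mathbb C_+$ of generic rank $m$. The pairs $X$ and $XY$, with $Y$ meromorphic and $\det Y\not\equiv0$, are *equivalent*. Let $\kappa(X)$ be the index of $X(\zeta)^*JX(z)/(z-\bar\zeta)$. *Nevanlinna pairs* are those with $\kappa(X)=0$. Let $\omega(X)$ be the least order at $i$ of the $m\times m$ minors of $X$, poles counting negatively.

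**Theorem 4 (Potapov's inequality).** *Let $\ell=2n$. Every meromorphic $w$ determines a pair $X$, unique up to equivalence, such that $\Theta\Lambda X$ is equivalent to $[w;I]$. For this pair,*
$$\kappa_P(w)=\kappa_*+\kappa(X)+\omega(X)-\omega(\Lambda X)\ \ge\ \nu_-.\tag{1.6}$$
*The functions with $\kappa_P(w)=\nu_-$ are exactly*
$$w=(\theta_{11}p+\theta_{12}q)(\theta_{21}p+\theta_{22}q)^{-1},\qquad p=\operatorname{diag}(0,\tilde p,I),\quad q=\operatorname{diag}(I,\tilde q,0).\tag{1.7}$$
*The three blocks correspond to $d_j>0$, $d_j=0$ and $d_j<0$. The parameter $[\tilde p;\tilde q]$ is any Nevanlinna pair for which the denominator is generically invertible, and $w$ determines it up to equivalence. If $K\ge0$, the invertibility condition is automatic.*

**Comparison with known results.** If $K$ is invertible, all $d_j$ vanish and (1.4) is the classical formula $\kappa(w)=\nu_-+\kappa(\varphi)$. If $m=1$, then $d=\pm\nu_0$, and Theorem 1 gives the two alternatives of [DHS].

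Bolotnikov's solution set is $\{w:\kappa_P(w)=0\}$. Indeed, positivity of (1.5) implies the inequality of [B, Theorem 1.1], and the converse follows by inserting the integral representation of $w$. For $K\ge0$, a constant $J$-unitary right factor in $\Theta$ turns the parameters in (1.7) into $\operatorname{diag}(0,\tilde p)$, $\operatorname{diag}(I,\tilde q)$. This is the form of the description in [B, Theorem 4.6]. We do not assert that our $\Theta$ has the $J$-expansivity proved there.

**Example.** The data $s_0=s_1=\operatorname{diag}(1,0)$, $s_2=I_2$ are the example in [B] of a positive semidefinite Hankel matrix with no positive semidefinite Hankel extension. Here $(d_1,d_2)=(1,-1)$. Thus $\kappa_*=1$ lies strictly between $\nu_-=0$ and $\nu_-+\nu_0=2$, which cannot happen for scalar data. One may take
$$\Theta=\begin{pmatrix}0&-I\\I&\operatorname{diag}(z-1,z^3)\end{pmatrix}.$$
The solutions in $\mathbf N_1$ are exactly
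$$w(z)=-\begin{pmatrix}z-1&c\\\bar c&z^3+p(z)+(z^2+1)\int\frac{1+tz}{t-z}\,d\sigma(t)\end{pmatrix}^{-1},$$
with $c\in\mathbb C$, $p$ a real polynomial of degree at most $2$, and $\sigma$ a finite nonnegative measure.

**Method.** Section 2 is a symmetric version of the reduced-basis technique of systems theory [F]. Section 3 counts negative squares using Laurent expansions at the single point $i$. Its use of shift-invariant subspaces in an indefinite metric is in the spirit of Ball and Helton [BH].

## 2. The coefficient matrix

For a nonzero rational vector $u$, define $\deg u$ and the leading vector $\operatorname{lc}u\ne0$ by $u=z^{\deg u}(\operatorname{lc}u+O(1/z))$. On $\mathbb C(z)^{2m}$ put $\{u,v\}=v^\#Ju$. Then $\{v,u\}=-\{u,v\}^\#$, and
$$\{u,v\}=z^{\deg u+\deg v}\big(\{\operatorname{lc}u,\operatorname{lc}v\}+O(1/z)\big).\tag{2.1}$$

By column reduction [F], every finitely generated $\mathbb C[z]$-module $\mathcal M\subset\mathbb C(z)^{2m}$ has a *reduced* basis, meaning one with linearly independent leading vectors. These vectors form a basis of $V(\mathcal M)=\operatorname{span}\{\operatorname{lc}u:0\ne u\in\mathcal M\}$.

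**Lemma 2.1.** *Let $\mathcal M$ have rank $2k$, and suppose its Gram matrix for $\{\cdot,\cdot\}$ is polynomial with polynomial inverse. Suppose the form is nondegenerate on $V=V(\mathcal M)$ and vanishes on a $k$-dimensional subspace $L\subset V$. Then $\mathcal M$ has a basis $a_1,\dots,a_k,b_1,\dots,b_k$ with*
$$\{a_j,b_l\}=\delta_{jl},\qquad\{a_j,a_l\}=\{b_j,b_l\}=0,\qquad\deg b_j=-\deg a_j,\qquad\operatorname{lc}a_j\in L.$$

*Proof.* We use induction on $k$. Take a reduced basis $u_1,\dots,u_{2k}$ with degrees $\delta_1\le\dots\le\delta_{2k}=:\delta$. By (2.1), its Gram matrix is $\Gamma=D(\Gamma_0+O(1/z))D$, where $D=\operatorname{diag}(z^{\delta_j})$ and $\Gamma_0$ is invertible. The first row of $\Gamma$ is a nonzero polynomial row, so $\delta_1+\delta\ge0$. The last row of $\Gamma^{-1}$ is a nonzero polynomial row, so $\delta_1+\delta\le0$. Hence $\delta_1=-\delta$ and $\delta\ge0$. Note that every nonzero vector of $V$ is the leading vector of an element of $\mathcal M$ of degree $\delta$.

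If $\delta>0$, let $x=u_1$. If $\delta=0$, choose $x$ of degree $0$ with $\operatorname{lc}x\in L$. In both cases $\{x,x\}$ is a polynomial vanishing at $\infty$, so it is $0$.

Choose $v\in V$ with $\{\operatorname{lc}x,v\}=1$. If $\operatorname{lc}x\notin L$, take $v\in L$; this is possible because $L$ is its own orthogonal complement in $V$. Take $y\in\mathcal M$ of degree $\delta$ with $\operatorname{lc}y=v$. Then $\{x,y\}=1$ by (2.1).

The polynomial $h=\{y,y\}=-h^\#$ has degree at most $2\delta$. Replace $y$ by $y-\frac12hx$. Now $\{y,y\}=0$, while still $\{x,y\}=1$ and therefore $\deg y=\delta$. If $v\in L$, then $\deg h<2\delta$, so $\operatorname{lc}y$ is unchanged. Put $(a_1,b_1)=(x,y)$ if $\operatorname{lc}x\in L$, and $(a_1,b_1)=(y,-x)$ otherwise.

The map $u\mapsto u-\{u,y\}x+\{u,x\}y$ projects $\mathcal M$ onto the orthogonal complement $\mathcal M'$ of $x$ and $y$. So $\mathcal M'$ has rank $2k-2$, and its Gram matrix is polynomial with polynomial inverse. By (2.1) and a dimension count, $V(\mathcal M')$ is the orthogonal complement of $\operatorname{lc}a_1,\operatorname{lc}b_1$ in $V$, which is nondegenerate. It meets $L$ in dimension $k-1$, since $L$ is orthogonal to $\operatorname{lc}a_1$ but not to $\operatorname{lc}b_1$. Apply the induction hypothesis to $\mathcal M'$. ∎

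Let $\lambda=(z-i)/(z+i)$, so that $\lambda^\#=\lambda^{-1}$. The ring $\mathcal A=\mathbb C[\lambda,\lambda^{-1}]$ consists of the rational functions that are finite at $\infty$ and have no poles other than $\pm i$. Let $[\cdot]_{\rm pol}$ denote the polynomial part, and put
$$S=-\sum_{j=0}^\ell s_jz^{-j-1},\qquad R=\frac{[(z^2+1)^{n+1}S]_{\rm pol}}{(z^2+1)^{n+1}},\qquad G=\begin{pmatrix}(z-i)^{n+1}I&-(z-i)^{n+1}R\\0&(z+i)^{-n-1}I\end{pmatrix}.$$
Then $R=R^\#\in\mathcal A^{m\times m}$, $R-S=O(z^{-2n-3})$, and $G$ is $J$-unitary. For any meromorphic $w$,
$$G\,[w;I]=[\rho;I]\,(z+i)^{-n-1},\qquad\rho:=(z^2+1)^{n+1}(w-R).\tag{2.2}$$
Condition (1.1) is equivalent to $\rho=o(z^\varepsilon)$.

**Proposition 2.2.** *There is a $J$-unitary matrix polynomial $\Theta$ such that $B=G\Theta\Lambda$ has entries in $\mathcal A$ and*
$$B_{21}(\infty)=0\quad(\ell\text{ even}),\qquad B_{12}(\infty)=0\quad(\ell\text{ odd}).\tag{2.3}$$
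*The columns of $\theta_{22}$ have degrees $n_1,\dots,n_m$ and independent leading vectors. Also $\sum_j|d_j|=\nu_0$.*

Any such $\Theta$ may be used in Theorems 2–4.

*Proof.* Apply Lemma 2.1 to $\mathcal M=G\,\mathbb C[z]^{2m}$, for which $V=\mathbb C^{2m}$. For even $\ell$ take $L=\mathbb C^m\oplus0$. For odd $\ell$ take $L=0\oplus\mathbb C^m$, and afterwards replace $(a_j,b_j)$ by $(-b_j,a_j)$. Then
$$\Theta=G^{-1}(a_1,\dots,a_m,b_1,\dots,b_m)$$
is a $J$-unitary polynomial. Its inverse $J^{-1}\Theta^\#J$ is also a polynomial.

For now, define $d_j=\deg a_j$, arranged in decreasing order, and $n_j=n+1-d_j$. Form $E$ and $\Lambda$ with these numbers. We check below that they satisfy (1.2).

The matrix $B$ is finite at $\infty$, and the columns of $B(\infty)$ are the vectors $\operatorname{lc}a_j$, $\operatorname{lc}b_j$. So $B$ has entries in $\mathcal A$, and (2.3) holds. Since $B$ is $J$-unitary, $B(\infty)$ is invertible. Hence its diagonal blocks are invertible, and $B^{-1}$ also satisfies (2.3). The identity $\theta_{22}=(z+i)^{n+1}B_{22}E$ proves the assertion about $\theta_{22}$. In particular $n_j\ge0$.

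Let $r,k\ge0$ with $r+k\in\{\ell+1,\ell+2\}$. Taking the coefficients of $q$ identifies $\ker H_{r,k}$ with the space of polynomial vectors $u=[p;q]$ such that $\deg q<k$ and $p-Rq=O(z^{-r-1})$. These conditions say that
$$Gu=\big[O(z^{n-r});\,O(z^{k-n-2})\big].\tag{2.4}$$
The upper exponent minus the lower one is $0$ or $1$ for even $\ell$, and $0$ or $-1$ for odd $\ell$. By (2.3), both $B$ and $B^{-1}$ preserve these bounds.

Write $u=\Theta[\alpha;\beta]$, so that $B^{-1}Gu=\Lambda^{-1}[\alpha;\beta]$. Then (2.4) is equivalent to $\deg\alpha_j<n_j-r$ and $\deg\beta_j<k-n_j$ for all $j$. Therefore
$$\dim\ker H_{r,k}=\sum_j(n_j-r)_++\sum_j(k-n_j)_+.$$
Taking $r=k=n+1$ gives $\nu_0=\sum_j|d_j|$. Subtracting the formulas for $(r,k)$ and $(r,k-1)$ with $r+k=\ell+2$ gives (1.2). The same subtraction with $k=\ell+2$, $r=0$ gives $n_j\le\ell+1$. ∎

## 3. Counting negative squares at one point

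We begin with a standard fact about holomorphic kernels (cf. [ADRS, §1.1]) and a variant with a constraint.

**Lemma 3.1.** *Let $k(z,\zeta)$ be a Hermitian matrix kernel, holomorphic in $z$ and $\bar\zeta$ on a connected open set $\Omega$. Suppose $k=\sum k_{ab}(z-\alpha)^a\overline{(\zeta-\alpha)}^{\,b}$ near $\alpha\in\Omega$. Then the point form $\sum x_l^*k(z_j,z_l)x_j$ and the coefficient form $\sum y_b^*k_{ab}y_a$ have the same index. This remains true if they are restricted by $\sum_jx_j=0$ and $y_0=0$, respectively.*

*Proof.* Let $\Omega'\ni\alpha$ be a connected, relatively compact open subset of $\Omega$. The kernel defines a bounded Hermitian form on the dual of the vector Bergman space of $\Omega'$. Our two forms are its restrictions to the span of the point evaluations and to the span of the Taylor coefficient functionals at $\alpha$. Both spans are dense, by the identity theorem.

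Each constraint says that the functional annihilates constants. This defines a closed subspace of finite codimension, in which both constrained spans are again dense. A bounded form has the same index on a dense subspace as on the whole space. Finally, let $\Omega'$ exhaust $\Omega$. ∎

Let $\mathcal O$ and $\mathcal F$ be the holomorphic and meromorphic germs at $i$. Let $x_-$ be the principal part of a germ $x$, regarded as a rational function. For the meromorphic kernels of Section 1, clear the pole at $i$ and apply Lemma 3.1. This shows that the index of $k$ equals the index of
$$x\longmapsto\operatorname{Res}_{z=i}\operatorname{Res}_{\eta=-i}\,x^\#(\eta)\,k(z,\bar\eta)\,x(z)\tag{3.1}$$
on vectors with entries in $\mathcal F$.

Let $\mathcal G=\{g\in\mathcal A:g(\infty)=0\}=\mathcal G_-\oplus\mathcal G_+$. Here functions in $\mathcal G_-$ have poles only at $i$, and functions in $\mathcal G_+$ only at $-i$. The functions $g_k=\lambda^k/(z+i)$ form a basis of $\mathcal G_-$ for $k<0$, and of $\mathcal G_+$ for $k\ge0$. On $\mathcal G^{2m}$ define $\langle u,v\rangle=\operatorname{Res}_i(v^\#Ju)$. Then
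$$\langle g_k\xi,g_l\eta\rangle=\delta_{kl}\,\frac{\eta^*J\xi}{2i},\qquad\xi,\eta\in\mathbb C^{2m}.\tag{3.2}$$
So this form is Hermitian and nondegenerate, and $\mathcal G_-^{2m}\perp\mathcal G_+^{2m}$.

Since $\operatorname{Res}_{\eta=-i}u^\#(\eta)/(z-\eta)=(u_-)^\#(z)$, formula (3.1) gives, for every pair $X$,
$$\kappa(X)=\text{the index of }u\mapsto\langle u_-,u_-\rangle\text{ on }X\mathcal F^m.\tag{3.3}$$
For $X=[f;I]$ and $u=[fx;x]$, the residue theorem gives
$$\langle u_-,u_-\rangle=2\operatorname{Re}\operatorname{Res}_i\big((x_-)^\#fx\big).\tag{3.4}$$

Define a Hermitian form on $\mathcal G^m$ by
$$T_f(g)=2\operatorname{Re}\operatorname{Res}_i(g^\#fg),$$
and let $\iota(f)\ge0$ be its index. Note that $T_f(\lambda g)=T_f(g)$. The local Smith form of $f$ shows that
$$\mu(f)=-\omega([f;I])=\dim\mathcal O^m/\{y\in\mathcal O^m:fy\in\mathcal O^m\}.$$

**Lemma 3.2.** *The form $T_{f_1}(g)+2\operatorname{Re}\operatorname{Res}_i(g^\#f_2y)$ on $\mathcal G_-^m\oplus\mathcal O^m$ has index $\iota(f_1)+\mu(f_2)$. In particular,*
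$$\kappa(f)=\iota(f)+\mu(f).\tag{3.5}$$

*Proof.* As $g$ ranges over $\mathcal G_-^m$, the row $g^\#$ has arbitrary finite jets at $i$. So $\operatorname{Res}_i(g^\#f_2y)$ vanishes for all $g$ exactly when $f_2y\in\mathcal O^m$. Factor out these $y$, leaving a space $\mathcal Y$ of dimension $\mu=\mu(f_2)$. Let $Z\subset\mathcal G_-^m$ be the annihilator of $\mathcal Y$, and let $Z'$ be a complement of $Z$, so that $\dim Z'=\mu$.

On $Z'\oplus\mathcal Y$ the form is nondegenerate, and it vanishes on $\mathcal Y$. Hence it has $\mu$ negative squares there. The orthogonal complement of $Z'\oplus\mathcal Y$ lies in $Z\oplus\mathcal Y$, and $(g,y)\mapsto g$ maps it bijectively and isometrically onto $(Z,T_{f_1})$. A high power of $\lambda^{-1}$ maps any given finite-dimensional subspace of $\mathcal G^m$ into $Z$. So $T_{f_1}$ has index $\iota(f_1)$ on $Z$.

For (3.5), write $x=g+y$ in (3.4). ∎

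**Lemma 3.3.**

(a) *If $Q=Q^\#$ has entries in $\mathcal A$, then $\iota(f+Q)=\iota(f)$.*

(b) *If $A$ is a possibly rectangular matrix over $\mathcal A$, then $\iota(A^\#fA)\le\iota(f)$.*

(c) *If $f=o(z)$ and $A=\operatorname{diag}((z+i)^{-a_j})$ with integers $a_j\ge0$, then $\iota(A^\#fA)=\iota(f)$.*

*Proof.* (a) $T_Q(g)$ is the sum of the residues of $g^\#Qg=O(z^{-2})$ at $\pm i$, which is zero.

(b) This follows from $T_{A^\#fA}(g)=T_f(Ag)$.

(c) By (b) it suffices to treat $A=(z+i)^{-a}I$, and by iteration $a=1$. By (a) we may subtract $f_-+(f_-)^\#$ and assume that $f$ is holomorphic at $i$. Then $\iota(f)=\kappa(f)$.

As $t\to+\infty$, we have $N_f(z,it)\to0$ and $N_f(it,it)\to0$. So appending the vector $-\sum x_j$ at the point $it$ changes the point form by a quantity that tends to zero, uniformly on bounded subsets of any finite-dimensional space. Hence the constraint $\sum x_j=0$ does not lower the index.

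By Lemma 3.1, $T_f$ has index $\kappa(f)$ on $\{g\in\mathcal G_-^m:\operatorname{Res}_ig=0\}$. Such $g$ are $O(z^{-2})$, so they lie in $(z+i)^{-1}\mathcal G^m$. Thus $\iota(A^\#fA)\ge\iota(f)$. ∎

For a pair put $\iota(X)=\kappa(X)+\omega(X)$. By (3.5) and (3.3),
$$\iota([f;I])=\iota(f),\qquad\iota(XY)=\iota(X)+\operatorname{ord}_i\det Y.\tag{3.6}$$
The next lemma is the main step. It accounts exactly for all cancellation of negative squares.

**Lemma 3.4.** *For every $J$-unitary $B\in\mathcal A^{2m\times2m}$ there is an integer $c(B)$ such that $\iota(BX)=\iota(X)+c(B)$ for every pair $X$.*

*Proof.* In this proof write $\mathcal G_\pm$ for $\mathcal G_\pm^{2m}$. Choose $N\ge0$ so that $C=\lambda^NB$ and $C'=\lambda^NB^{-1}$ are holomorphic at $i$. Both act bijectively and isometrically on $\mathcal G^{2m}$, and both map $\mathcal G_+$ into itself.

*Step 1.* Put $\mathcal H_C=\mathcal G_+\cap C\mathcal G_-$. We have $\mathcal G^{2m}=C\mathcal G_-\oplus C\mathcal G_+$ and $C\mathcal G_+\subset\mathcal G_+$. This gives an orthogonal decomposition $\mathcal G_+=\mathcal H_C\oplus C\mathcal G_+$, whose summands are therefore nondegenerate. Doing the same for $C'$ gives
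$$\mathcal G_+=\mathcal H_C\oplus C\mathcal H_{C'}\oplus\lambda^{2N}\mathcal G_+.$$
So $\mathcal H_C$ and $\mathcal H_{C'}$ are finite-dimensional. By (3.2), their numbers of positive squares $a(C)$ and $a(C')$ satisfy
$$a(C)+a(C')=2Nm.\tag{3.7}$$

*Step 2.* We show that
$$\iota(CX)\le\iota(X)+a(C).\tag{3.8}$$
By (3.6) we may assume that $X$ is holomorphic and of rank $m$ at $i$. Then $\omega(X)=0$ and $X\mathcal F^m\cap\mathcal O^{2m}=X\mathcal O^m$.

For $u\in\mathcal F^{2m}$ put $\Phi u=Cu_--(Cu)_-$. This lies in $\mathcal G_+$ and is orthogonal to $C\mathcal G_+$, so $\Phi u\in\mathcal H_C$. Since $C$ is isometric,
$$\langle u_-,u_-\rangle=\langle(Cu)_-,(Cu)_-\rangle+\langle\Phi u,\Phi u\rangle.\tag{3.9}$$

Let $\mathcal U\subset X\mathcal F^m$ be a finite-dimensional space on which the first term on the right is negative definite. Let $\mathcal Z$ be a linear complement of $X\mathcal O^m$ in $\{u\in X\mathcal F^m:(Cu)_-=0\}$. The Smith form of $CX$ gives $\dim\mathcal Z=\omega(CX)$, and clearly $\mathcal U\cap\mathcal Z=0$. Choose a negative definite subspace $\mathcal H^-\subset\mathcal H_C$ of codimension $a(C)$.

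On $\{u\in\mathcal U\oplus\mathcal Z:\Phi u\in\mathcal H^-\}$, both terms on the right of (3.9) are nonpositive. If both vanish, then $u\in\mathcal Z$ and $\Phi u=0$. In that case $Cu_-=0$, so $u\in X\mathcal O^m\cap\mathcal Z=0$. This subspace is therefore negative definite, and (3.3) gives
$$\kappa(X)\ge\dim\mathcal U+\omega(CX)-a(C).$$
The supremum of $\dim\mathcal U$ is $\kappa(CX)$, which proves (3.8).

*Step 3.* Apply (3.8) to $C$ and to $C'$, and use (3.6) and (3.7):
$$\iota(X)+2Nm=\iota(C'CX)\le\iota(CX)+a(C')\le\iota(X)+2Nm.$$
So (3.8) is an equality, also when one side is infinite. Take $c(B)=a(C)-Nm$. ∎

## 4. Proofs of Theorems 1–3

From now on $B=G\Theta\Lambda$. Let $w$ be any meromorphic function, define $\rho$ by (2.2), and let $X$ be a pair with $\Theta\Lambda X=[w;I]Y$. Then $BX=[\rho;I](z+i)^{-n-1}Y$. Since $\Theta(i)$ is invertible,
$$\iota(BX)=\iota(\rho)+\operatorname{ord}_i\det Y,\qquad\omega(\Lambda X)=-\mu(w)+\operatorname{ord}_i\det Y.$$
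Subtracting and using Lemma 3.4, we obtain
$$\iota(\rho)+\mu(w)=c(B)+\iota(X)-\omega(\Lambda X).\tag{4.1}$$

### Proof of Theorem 2

*The bijection.* Let $\varphi=o(z^\varepsilon)$. By (2.3), $B_{21}\varphi+B_{22}$ tends to the invertible matrix $B_{22}(\infty)$, and $B_{11}\varphi+B_{12}=o(z^\varepsilon)$. Hence
$$\rho=(B_{11}\varphi+B_{12})(B_{21}\varphi+B_{22})^{-1}=o(z^\varepsilon).$$
The same argument applies to $B^{-1}$. So $\varphi\mapsto\rho$ is a bijection of the class of meromorphic functions that are $o(z^\varepsilon)$. By (2.2) and the identity $\Lambda[\varphi;I]=[\tau;I]E^{-1}$, the corresponding $w$ is given by (1.3).

*The index.* We have $w=R+(z^2+1)^{-n-1}\rho$ with $\rho=o(z)$. Lemma 3.3(a),(c) gives $\iota(w)=\iota(\rho)$, so the left side of (4.1) is $\kappa(w)$. Taking $X=[\varphi;I]$, and noting that $E$ is holomorphic and invertible at $i$, we get
$$\kappa(w)=c(B)+\iota(\varphi)+\mu(\tau).\tag{4.2}$$

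*The constant.* Taking $\varphi=0$ gives $c(B)=\kappa(w_0)$, where $w_0=\theta_{12}\theta_{22}^{-1}$. By $J$-unitarity, $w_0=w_0^\#$. Write $w_0=-\sum_{j\ge0}t_jz^{-j-1}$ near $\infty$, so that $t_j=s_j$ for $j\le\ell$. Then
$$N_{w_0}(z,\zeta)=\sum_{a,b\ge0}t_{a+b}\,z^{-a-1}\bar\zeta^{-b-1}.$$
Apply Lemma 3.1 at a regular point of $\mathbb C_+$, and at $\infty$ in the coordinate $1/z$. It shows that $\kappa(w_0)$ is the index of the Hankel form $\sum q_b^*t_{a+b}q_a$ on polynomials $q=\sum q_az^a\in\mathbb C[z]^m$.

The radical of this form consists of the $q$ for which $w_0q$ is a polynomial. Since $\Theta^{-1}[w_0q;q]=[0;\theta_{22}^{-1}q]$, the radical equals $\theta_{22}\mathbb C[z]^m$. By Proposition 2.2, the nondegenerate quotient $\Pi$ has dimension
$$\sum_jn_j=m(n+1)-(\nu_0-2\Delta)=\nu_++\nu_-+2\Delta.$$
The same proposition shows that the elements of the radical of degree at most $n$ form a space of dimension $\sum_j(d_j)_+=\nu_0-\Delta$.

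So the image in $\Pi$ of the polynomials of degree at most $n$ has $\nu_+$ positive, $\nu_-$ negative and $\Delta$ zero squares. A nondegenerate space containing such a subspace has at least $\nu_++\Delta$ positive and at least $\nu_-+\Delta$ negative squares. The dimension of $\Pi$ forces equality in both. Hence
$$c(B)=\nu_-+\Delta=\kappa_*.\tag{4.3}$$

Now (4.2) is (1.4), because $\kappa(\varphi)-\mu(\varphi)=\iota(\varphi)\ge0$. If all $d_j\ge0$, then $\Delta=0$, and $\iota(\varphi)=\iota(\tau)$ by Lemma 3.3(c). This gives the last assertion. ∎

### Proof of Theorem 1

By Theorem 2, every solution has $\kappa(w)\ge\kappa_*$, and $\varphi=0$ gives a rational solution of index $\kappa_*$.

Let $\mathbf e_j$ denote the standard unit vectors. Choose $j$ with $d_j=d$, an integer $k\ge\max(d,0)$, and $c>0$. Put
$$\varphi=-\frac cz\,(z^2+1)^{d-k}\,\mathbf e_j\mathbf e_j^*.$$
Then $\varphi=o(1)$. Since $-c/z\in\mathbf N_0$, Lemma 3.3(b) gives $\iota(\varphi)=0$. Also $\tau=-cz^{-1}(z^2+1)^{-k}\mathbf e_j\mathbf e_j^*$ has $\mu(\tau)=k$. Varying $c$ gives infinitely many rational solutions of index $\kappa_*+k$.

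It remains to show that $\kappa(w)\ge\kappa_*+d$ when $d\ge1$ and $\varphi\not\equiv0$. In this case $\kappa(w)=\kappa_*+\kappa(\tau)$. Choose $x\in\mathbb C^m$ with $f=x^*\tau x\not\equiv0$. The function $v=(z^2+1)^df$ is $o(z)$, so $\iota(f)=\iota(v)$ by Lemma 3.3(c).

Let $r=\operatorname{ord}_iv$. The kernels of $v$ and $-1/v$ are congruent. So if $r>0$, then
$$\iota(v)=\kappa(v)=\kappa(-1/v)\ge\mu(-1/v)=r.$$
In every case, therefore,
$$\kappa(\tau)\ge\kappa(f)=\iota(v)+(d-r)_+\ge r_++(d-r)_+\ge d.\qquad∎$$

### Proof of Theorem 3

By (4.2) and (4.3), $\kappa(w)=\kappa_*$ if and only if $\iota(\varphi)=0$ and $\tau$ is holomorphic at $i$.

Assume these two conditions. By Lemma 3.3(a) and (3.5), the function $\varphi-\varphi_--(\varphi_-)^\#$ belongs to $\mathbf N_0$. It is $o(z)$, so its Nevanlinna representation has no linear term. Thus
$$\varphi=Q+\psi,\qquad Q=Q^\#\in\mathcal A^{m\times m},\qquad\psi=\int\frac{1+tz}{t-z}\,d\sigma(t),$$
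with $\sigma$ finite and nonnegative.

This decomposition is unique. The difference of two choices of $Q$ is holomorphic at $i$, hence also at $-i$, and so is a Hermitian constant. Uniqueness of the Nevanlinna representation then applies.

Let $d_j>0$. The function $\tau_{jj}=(z^2+1)^{-d_j}\varphi_{jj}$ is holomorphic at $i$, and $\iota(\tau_{jj})=0$ by Lemma 3.3(b). So it belongs to $\mathbf N_0$. It is also $o(1/z)$, so it vanishes identically. Hence $Q_{jj}=-\psi_{jj}$ is holomorphic at $i$ and is therefore a real constant. It follows that $\sigma_{jj}(\mathbb R)=\operatorname{Im}\psi_{jj}(i)=0$, and so the $j$th row and column of $\sigma$ vanish.

Consequently $E^\#\psi E$ is holomorphic at $i$. So is $P=E^\#QE=\tau-E^\#\psi E$. Since $P=P^\#$, the rational matrix $P$ has no finite poles and is a polynomial. Since $Q$ is bounded at $\infty$, we have $\deg P_{jk}\le-d_j-d_k$.

Conversely, let $P$ and $\sigma$ be as in the theorem. Then $Q=(E^\#)^{-1}PE^{-1}$ has entries in $\mathcal A$ and equals $Q^\#$. So $\varphi=Q+\psi$ satisfies $\varphi=o(z)$ and $\iota(\varphi)=0$, and $\tau$ is holomorphic at $i$.

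For odd $\ell$ we need $\varphi=o(1)$ in addition. This says $\psi\to-Q(\infty)$, which is the stated extra condition. ∎

## 5. Proof of Theorem 4

The pair $X=(\Theta\Lambda)^{-1}[w;I]$ has the required property and is clearly unique up to equivalence.

**Step 1: the index formula.** Apply (3.1) to the kernel (1.5). The first block of the test vector enters only through its residue $\xi=(\xi_0,\dots,\xi_n)$, which we identify with the polynomial $\sum\xi_kz^k$. By (3.4), $\kappa_P(w)$ is the index of
$$\xi^*K\xi+2\operatorname{Re}\operatorname{Res}_i\Big(\big(\xi^\#w-[\xi^\#R]_{\rm pol}\big)x\Big)+2\operatorname{Re}\operatorname{Res}_i\big((x_-)^\#wx\big),\qquad x\in\mathcal F^m.\tag{5.1}$$

Put $f=\xi+x_-$. Expansion at $\infty$, followed by the residue theorem, gives
$$\xi^*K\xi-2\operatorname{Re}\operatorname{Res}_i\big([\xi^\#R]_{\rm pol}\,x\big)=\operatorname{Res}_\infty(f^\#Rf)=-2\operatorname{Re}\operatorname{Res}_i(f^\#Rf).$$
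Hence (5.1) equals
$$2\operatorname{Re}\operatorname{Res}_i\big(f^\#(w-R)f\big)+2\operatorname{Re}\operatorname{Res}_i\big(f^\#w(x-f)\big).$$

Substitute $g=(z-i)^{-n-1}f$ and $y=(z+i)^{n+1}(x-f)$. The map $(\xi,x)\mapsto(g,y)$ is a linear bijection onto $\mathcal G_-^m\oplus\mathcal O^m$, and the form becomes $T_\rho(g)+2\operatorname{Re}\operatorname{Res}_i(g^\#wy)$. By Lemma 3.2, $\kappa_P(w)=\iota(\rho)+\mu(w)$. Now (4.1) and (4.3) give the equality in (1.6). We rewrite it as
$$\kappa_P(w)=\nu_-+\kappa(X)+\big(\Delta+\omega(X)-\omega(\Lambda X)\big).\tag{5.2}$$

Consider an $m\times m$ minor of $X$, and let $A\subset\{1,\dots,m\}$ be the set of upper rows it uses. Multiplication by $\Lambda$ changes its order at $i$ by $-\sum_{j\in A}d_j\le\Delta$. So the bracket in (5.2) is nonnegative, which completes the proof of (1.6).

**Step 2: the case of equality.** Suppose $\kappa_P(w)=\nu_-$. Then $\kappa(X)=0$ and the bracket in (5.2) vanishes.

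For $X=[p;q]$, positivity of the kernel on the diagonal says that $\|(p-iq)v\|\le\|(p+iq)v\|$ for all $v$. So $p+iq$ is generically invertible, and $\Sigma=(p-iq)(p+iq)^{-1}$ extends to a holomorphic contraction on $\mathbb C_+$. We may thus take
$$X=[I+\Sigma;\ i(\Sigma-I)],$$
which has rank $m$ everywhere.

Since the bracket vanishes, every nonzero maximal minor of $X(i)$ uses all the upper rows with $d_j<0$ and none of the upper rows with $d_j>0$. This has two consequences.

* If $d_j>0$, the $j$th upper row of $X(i)$ belongs to no basis of rows. So it is zero, and $\Sigma_{jj}(i)=-1$.
* If $d_j<0$, deleting the $j$th upper row lowers the rank. So $X(i)v=[\mathbf e_j;0]$ for some $v$. This forces $v=\mathbf e_j/2$ and $\Sigma_{jj}(i)=1$.

By the maximum principle these diagonal entries are constant. Since $\Sigma$ is contractive, the other entries in their rows and columns vanish. Hence $\Sigma=\operatorname{diag}(-I,\tilde\Sigma,I)$, and $X$ is equivalent to a pair of the form in (1.7).

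Conversely, a pair $X$ of that form has $\kappa(X)=0$ and satisfies $\Lambda X=XY$. Here $Y$ is diagonal, with entries $(z+i)^{d_j}$ for $d_j\ge0$ and $(z-i)^{-d_j}$ for $d_j<0$. So $\omega(\Lambda X)=\omega(X)+\Delta$, and $\Theta\Lambda X$ is equivalent to $\Theta X$. This proves the description (1.7), including the uniqueness of the parameter.

**Step 3: the denominator when $K\ge0$.** Let $X=[p;q]$ have the form in (1.7), with $[\tilde p;\tilde q]$ any Nevanlinna pair. Let $z_0\in\mathbb C_+$ be a point where $X$ is holomorphic and has rank $m$. Suppose the denominator at $z_0$ annihilates a vector $v$. Then the polynomial vector
$$u(z)=[u_1(z);u_2(z)]=\Theta(z)X(z_0)v$$
satisfies $u_2(z_0)=0$.

The block form of $X$ gives $Gu=B\Lambda^{-1}X(z_0)v=O(1)$. Hence $\deg u_2\le n+1$ and $u_1-Ru_2=O(z^{-n-1})$. Write $u_2=(z-z_0)\xi$ and $u_1=c+(z-z_0)\eta$, with $\xi,\eta$ polynomial and $c$ constant. Then
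$$\eta-R\xi=-\frac{c}{z-z_0}+O(z^{-n-2}).$$
Comparing coefficients gives $(K\xi)_a=-z_0^ac$ for $0\le a\le n$. Hence $\xi^*K\xi=-\xi^\#(z_0)c$.

By $J$-unitarity, $\{u,u\}$ is the constant $v^*X(z_0)^*JX(z_0)v$. Since $X$ is a Nevanlinna pair, this constant equals $(z_0-\bar z_0)\gamma$ with $\gamma\ge0$. Evaluating $\{u,u\}=u_2^\#u_1-u_1^\#u_2$ at $z_0$ gives $\gamma=\xi^\#(z_0)c$.

Therefore $\xi^*K\xi=-\gamma\le0$. Since $K\ge0$, we get $K\xi=0$, and so $c=0$. Thus $u(z_0)=0$, which implies $v=0$. The denominator is invertible at $z_0$. ∎
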